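\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\con}{\rightsquigarrow}

\title{The incipient infinite cluster and scaling relations for planar oriented percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study oriented bond percolation in dimension $1+1$, at and near its critical point. We prove that the incipient infinite cluster exists and that the four usual conditionings give the same measure. We also prove, up to multiplicative constants, the conjectured scaling relations between the percolation probability, the critical survival probability, the edge speed, the susceptibility and the correlation lengths. Both proofs adapt the patchwork construction of Alvarenga and Valesin, in which the configuration is rebuilt from an extremal open path and fresh randomness on one side of it. We sew patches across scales for the first result and across space for the second.
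\end{abstract}

\section{Introduction}

Oriented percolation in the plane is the discrete-time counterpart of the one-dimensional contact process. Its subcritical and supercritical phases are well understood~\cite{D}, and the critical process dies out~\cite{BG}. We consider two questions about the transition itself, both answered by Kesten~\cite{K86,K87} for unoriented planar percolation.

The first is whether the critical cluster, conditioned to be large, converges to a limit. The second is whether the quantities that vanish or diverge at the critical point are related as scaling theory predicts~\cite{GT,DT}.

\subsection{Definition of the model and main results}

\subsection*{Oriented percolation}

The vertices are the pairs $(x,t)\in\ZZ^2$ with $x+t$ even, and $t$ is called the \emph{level}. Under $\PP_p$, the oriented edges from $(x,t)$ to $(x\pm1,t+1)$ are open independently with probability~$p$. We write $X\con Z$ if an open oriented path leads from $X$ to $Z$.

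For a set of vertices $A$, let $\zeta^A_n:=\{x: A\con(x,n)\}$ and $r^A_n:=\sup\zeta_n^A$. A subset of $\ZZ$ is placed at level $0$ unless we say otherwise. We abbreviate $\zeta_n:=\zeta_n^{\{0\}}$ and $r_n:=r_n^{(-\infty,0]}$, and let $\tau:=\inf\{n:\zeta_n=\varnothing\}$. Define
\[
\theta_n(p):=\PP_p(\tau>n),\qquad \theta(p):=\PP_p(\tau=\infty),\qquad \chi(p):=\sum_{n\ge0}\EE_p|\zeta_n|,
\]
and $p_c:=\inf\{p:\theta(p)>0\}\in(0,1)$. For $p\ge p_c$, the edge speed is
\begin{equation}\label{eq_alpha}
\alpha(p):=\lim_{n}\frac{\EE_p r_n}{n}=\inf_{n}\frac{\EE_p r_n}{n},
\end{equation}
and $\alpha(p_c)=0$; see~\cite{D}. The correlation lengths in time (for $p\ne p_c$) and in space (for $p<p_c$) are given by
\[
\frac1{\xi_\parallel(p)}:=-\lim_{n\to\infty}\frac{\log\PP_p(n<\tau<\infty)}{n},\qquad
\frac1{\xi_\perp(p)}:=-\lim_{x\to\infty}\frac{\log\PP_p(0\con\{x\}\times\ZZ)}{x}.
\]
Our bounds apply to both the upper and the lower limits, so the existence of these two limits is not used.

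\subsection*{Incipient infinite cluster}

\begin{theorem}[Incipient infinite cluster]\label{thm_iic}
There is a probability measure $\PP_\infty$, with $\PP_\infty(\tau=\infty)=1$, such that for every event $E$ depending on finitely many edges,
\begin{equation}\label{eq_iic}
\PP_\infty(E)=\lim_{(p,n)\to(p_c,\infty)}\PP_p(E\mid\tau>n)=\lim_{(p,n)\to(p_c,\infty)}\frac{\EE_p[\,|\zeta_n|\,;E]}{\EE_p|\zeta_n|}.
\end{equation}
The limits are joint, so one may in particular fix $p=p_c$. Moreover,
\begin{equation}\label{eq_iic2}
\PP_\infty(E)=\lim_{p\downarrow p_c}\PP_p(E\mid\tau=\infty)=\lim_{p\uparrow p_c}\frac1{\chi(p)}\sum_z\PP_p(E,\;0\con z).
\end{equation}
\end{theorem}

\subsection*{Scaling relations}

We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants.

\begin{theorem}[Stability below the correlation length]\label{thm_stab}
Uniformly in $p\ne p_c$ close to $p_c$ and in $n\le\xi_\parallel(p)$, we have $\theta_n(p)\asymp\theta_n(p_c)$.
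\end{theorem}

\begin{theorem}[Scaling relations]\label{thm_scal}
Write $\xi_\parallel=\xi_\parallel(p_c-\eps)$ and $\xi_\perp=\xi_\perp(p_c-\eps)$. Uniformly in small $\eps>0$,
\begin{align*}
\xi_\parallel(p_c+\eps)&\asymp\xi_\parallel, & \theta(p_c+\eps)&\asymp\theta_{\lceil\xi_\parallel\rceil}(p_c),\\
\alpha(p_c+\eps)&\asymp\xi_\perp/\xi_\parallel, & \chi(p_c-\eps)&\asymp\theta(p_c+\eps)^2\,\xi_\parallel\,\xi_\perp.
\end{align*}
\end{theorem}

\begin{remark}
The critical exponents are defined, in the sense of ratios of logarithms, by $\theta_n(p_c)\approx n^{-\delta}$, $\theta\approx\eps^\beta$, $\alpha\approx\eps^\sigma$, $\chi\approx\eps^{-\gamma}$, $\xi_\parallel\approx\eps^{-\nu_\parallel}$, $\xi_\perp\approx\eps^{-\nu_\perp}$ and $\xi_\parallel(p_c+\eps)\approx\eps^{-\nu_\parallel'}$. We neither assume nor prove that they exist. If they do, Theorem~\ref{thm_scal} gives
\[
\nu'_\parallel=\nu_\parallel,\qquad\beta=\delta\nu_\parallel,\qquad\sigma=\nu_\parallel-\nu_\perp,\qquad\gamma+2\beta=\nu_\parallel+\nu_\perp.
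\]
\end{remark}

\subsection{Critical behaviour and related work}

Van der Hofstad, den Hollander and Slade~\cite{HHS} constructed the oriented incipient infinite cluster for spread-out models above $4+1$ dimensions, using the lace expansion. In dimension $1+1$, Durrett, Schonmann and Tanaka~\cite{DST} compared several correlation lengths, and Durrett and Tanaka~\cite{DT} proved inequalities related to the scaling relations. Duminil-Copin, Tassion and Teixeira~\cite{DTT} established a box-crossing property at $p_c$, which is our main input. From it, Sakai~\cite{S} derived hyperscaling at the critical point itself. To our knowledge, Theorems~\ref{thm_iic}--\ref{thm_scal} were open.

Our method comes from the patchwork construction of Alvarenga and Valesin~\cite{AV} for interfaces of supercritical contact processes. They cut the evolution into patches and keep from each patch an extremal infection path, which is added to a \emph{trail}. The randomness on one side of that path can be resampled, as in~\cite{HS}. A variable called \emph{depth} detects when the older part of the trail has no further influence, and this gives renewals in the spirit of Kuczek~\cite{Ku}.

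The exponential estimates of~\cite{AV} are not available at $p_c$, but the resampling is, and we use it twice. With patches of growing size, it shows that the conditioned cluster forgets its past (Proposition~\ref{prop_patch}). With a row of patches side by side, it shows that a macroscopic advance of the right edge is never lost in expectation (Proposition~\ref{prop_gain}). This is a large-scale version of Durrett's lemma~\cite[Section~3]{D}, according to which one particle added beyond the edge gains at least one lattice spacing. It lets us identify the scale at which the process leaves the critical regime.

Several other ingredients are borrowed. The contraction across scales follows~\cite{K86}, and uniqueness of crossing clusters was used for a similar purpose in~\cite{BS}. The scheme of separating arms and then differentiating is due to Kesten~\cite{K87}; see also~\cite{N}.

\subsection{Overview}

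Section~\ref{sec_prelim} collects crossing estimates. Section~\ref{sec_cut} states two lemmas on cut points, whose proofs are left to Section~\ref{sec_proofs}. Section~\ref{sec_iic} contains the first patchwork and proves Theorem~\ref{thm_iic}. Section~\ref{sec_scal} contains the second and proves Theorems~\ref{thm_stab} and~\ref{thm_scal}.

\section{Preliminaries on oriented percolation}\label{sec_prelim}

The letters $c,C$ denote positive constants that may change from line to line, and subscripts show additional dependence. Coordinates of boxes are rounded to the lattice without comment. We use Russo's formula, the Harris inequality, and the van den Berg--Kesten--Reimer (BKR) inequality~\cite{R}, by which two events occur disjointly with probability at most the product of their probabilities. The model is symmetric under reflection and under time reversal. Two paths that exchange their left-to-right order share a vertex.

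An edge is \emph{to the right} of a path if one of its endpoints is strictly to the right of it.

\begin{lemma}[Resampling beside a trail]\label{lem_trail}
Take a finite family of paths between two given levels, closed under pointwise minima. Let $\Gamma$ be its leftmost open member, if there is one. Given $\Gamma=\gamma$ and the states of all other edges, the edges to the right of $\gamma$ have their original product law. The mirror statement holds for the rightmost member of a family closed under maxima.
\end{lemma}

\begin{proof}
The minimum of two open paths is open. Hence $\Gamma=\gamma$ exactly when $\gamma$ is open and no other member lying weakly to its left is open. This involves no edge to the right of $\gamma$.
\end{proof}

Let $H(a,b)$ be the probability that an open path in $[0,a]\times[0,b]$ joins the left side to the right side. Let $V(a,b)$ be the probability that one joins the bottom to the top. The \emph{box-crossing inequalities} with height $m$, width $W$ and constant $c_0$ are
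\begin{equation}\label{eq_BC}
H(3W,m)\ge c_0,\quad V(W,3m)\ge c_0,\quad H(W,3m)\le1-c_0,\quad V(3W,m)\le1-c_0.
\end{equation}

\begin{proposition}[Box-crossing property~\cite{DTT}]\label{prop_DTT}
There are integers $(w_m)$ and $c_0>0$ such that $\PP_{p_c}$ satisfies~\eqref{eq_BC} with $W=w_m$ for all large $m$.
\end{proposition}

A box is a \emph{wall} if it has no horizontal crossing in either direction.

\begin{lemma}\label{lem_glue}
Suppose that a product measure satisfies~\eqref{eq_BC} for all translates of the boxes and both horizontal directions. Then each of the following events has probability at least $c^k$, for all $k\ge1$:
\begin{itemize}
\item[(a)] a given $W\times km$ box is crossed vertically;
\item[(b)] a given $W\times km$ box is a wall;
\item[(c)] a given $kW\times m$ box is not crossed vertically;
\item[(d)] a given $2kW\times2km$ box is crossed from left to right.
\end{itemize}
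\end{lemma}

\begin{proof}
In each case we apply the Harris inequality to $O(k)$ events.

(a) For each $j$, require a vertical crossing over the levels $[jm,(j+3)m]$, and horizontal crossings in both directions during $[jm,(j+1)m]$. During $[(j+1)m,(j+2)m]$, either the $j$-th vertical crossing meets the next one, or a horizontal crossing leads from the former to the latter.

(b) A horizontal crossing either fits within some $[jm,(j+3)m]$ or contains a vertical crossing over some $[jm,(j+1)m]$. Forbid all of these.

(c) A vertical crossing either crosses some column $[jW,(j+1)W]$ horizontally or stays in some $[jW,(j+3)W]$. Forbid all of these.

(d) For $0\le j<k$, require a left-to-right crossing of $[2jW,(2j+3)W]\times[2jm,(2j+1)m]$ and a vertical crossing of $[(2j+2)W,(2j+3)W]\times[2jm,(2j+3)m]$.
\end{proof}

We record two consequences. By (b) and independence,
\begin{equation}\label{eq_wall}
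\PP(\text{a given }jW\times km\text{ box is not a wall})\le e^{-c_kj}.
\end{equation}
Next, say that an interval $[y,y']$ is \emph{blocked} if $[y-W,y]\times[0,m]$ and $[y',y'+W]\times[0,m]$ are walls and $[y-W,y'+W]\times[0,m]$ is not crossed vertically. This decreasing event implies $\zeta_m^{[y,y']}=\varnothing$. It has probability at least $c_k$ if $y'-y\le kW$.

\begin{lemma}[Growth of the width]\label{lem_width}
There are $\kappa>0$ and a power of two $K_0\ge8$ such that, for all large powers $m\le n$ of $K_0$,
\[
w_{K_0m}\ge8w_m\qquad\text{and}\qquad(n/m)^\kappa\le w_n/w_m\le C(n/m)^{1-\kappa}.
\]
\end{lemma}

\begin{proof}
We work at $p_c$. By stacking boxes, $H(3w_m,km)\ge1-(1-c_0)^k$. For large $k$ this exceeds $1-c_0\ge H(w_{km},km)$, so $w_{km}>3w_m$. This gives the lower bounds.

For the upper bound we follow the approach of~\cite{DTT}. A horizontal crossing of $[-w_m,2w_m]\times[0,m]$ and vertical crossings of its two outer thirds give $\PP(r_m\ge w_m)\ge c$. Together with~\eqref{eq_wall}, this yields $\EE r_m^+\asymp w_m$. Blocking $[-2w_m,0]$ and making $[-2w_m,-w_m]\times[0,m]$ a wall gives $\PP(r_m\le-w_m)\ge c$. Now $r_{2m}\le r_m+r_m'$, where $r_m'$ is an independent copy of $r_m$. Hence
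\[
\EE r_{2m}^+\le2\EE r_m^+-w_m\PP(r_m\ge w_m,\ r'_m\le-w_m)\le(2-c)\EE r_m^+,
\]
and we iterate.
\end{proof}

A \emph{scale} is a power of $K_0$ that is at least a large constant $m_0$. We set
\[
W_m:=uw_m,\qquad I_m:=[-W_m,W_m],\qquad\Lambda_m:=I_m\times[-m,m],
\]
and call the intervals $I_m+2jW_m$, $j\in\ZZ$, the \emph{$m$-blocks}. The integer $u\ge 1$ and the constants $c_0,m_0$ are arbitrary in this section; they will be fixed by Lemma~\ref{lem_reg}.

\begin{definition}[Profiles and regular scales]
For small $\eps\ge0$, a \emph{profile} is a product measure whose edge probabilities lie in $[p_c-\eps,p_c+\eps]$. It is \emph{layered} if they depend only on the level. A scale $n$ is \emph{regular} if both $\PP_{p_c\pm\eps}$ satisfy~\eqref{eq_BC} with $W=W_m$ at every scale $m\le n$.
\end{definition}

By monotonicity, Lemma~\ref{lem_glue} applies to every profile at a regular scale.

\begin{definition}[Ladder]
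Let $m$ be a scale and $h>0$. The \emph{ladder} with window $[-h,h]$ on the levels $[0,3m]$ is the following increasing event in the box $[-h-W_m,h+W_m]\times[0,3m]$. The two outer columns of width $W_m$ have vertical crossings, called \emph{rails}. The box is crossed horizontally in both directions during each of $[0,m]$, $[m,2m]$ and $[2m,3m]$.
\end{definition}

\begin{lemma}\label{lem_ladder}
If $m$ is regular and large enough in terms of $k$, and $h\le kW_m$, the ladder has probability at least $c_k$. On this event the following hold, with connections inside the box.
\begin{itemize}
\item[(a)] A vertex of the window at level $0$ that is connected to level $m$ is connected to both rails by level $2m$.
\item[(b)] An open path from the window at level $2m$ to level $3m$ contains a vertex that can be reached from the level-$2m$ vertex of one of the rails.
\end{itemize}
\end{lemma}

\begin{proof}
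By Lemma~\ref{lem_width}, there is a scale $s\ge m/C_k$ with $(m/s)W_s\ge(2k+2)W_m$. Lemma~\ref{lem_glue}(d) at scale $s$ provides the horizontal crossings, and the Harris inequality gives the bound. In (a) and (b), a path that avoids the rails stays between them, so it meets the part of a horizontal crossing that runs from one rail to the other. The crossings during $[m,2m]$ lead from each rail to the other.
\end{proof}

In all that follows, estimates that use a ladder are meant for large enough scales. The finitely many smaller scales only affect constants.

From here on, $\varphi$ is one of the set functions $\varphi(S)=\mathbf 1\{S\neq\varnothing\}$ and $\varphi(S)=|S|$. Both are increasing, subadditive and translation invariant. For a set $A$ we write $\theta_m(A):=\PP(\zeta^A_m\ne\varnothing)$, and $\theta_m:=\theta_m(\{0\})$ when the measure is clear.

\begin{lemma}[One-arm estimates]\label{lem_arm}
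Fix a profile, a regular scale $m$ and a nonempty $A\subseteq I_m$.
\begin{itemize}
\item[(a)] If $n\ge m$ is a regular scale, then $\theta_n(I_m)\le C(m/n)^c$.
\item[(b)] For $j\ge3$, the probability that $A$ is connected to $\{|x|\ge jW_m\}$ by level $km$ is at most $C_ke^{-c_kj}\theta_m(A)$.
\item[(c)] If the profile is layered, then for every integer $n\ge3m$,
\[
\EE\varphi(\zeta^A_n)\asymp\theta_m(A)\,f(m,n),\qquad\text{where }f(m,n):=\EE\varphi\big(\zeta_n^{I_m\times\{2m\}}\big).
\]
In particular, $\theta_{km}(A)\ge c_k\theta_m(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For each scale $s\in[m,n)$, consider the event that $\pm[W_s,2W_s]\times[0,2s]$ are walls and $[-2W_s,2W_s]\times[s,2s]$ is not crossed vertically. These events are independent, each has probability at least $c$, and each prevents survival.

(b) The set $A$ must reach the top or a side of $[-2W_m,2W_m]\times[0,m]$ from inside. Independently, one of the boxes $\pm[2W_m,jW_m]\times[0,km]$ must fail to be a wall. The first event, together with vertical crossings of $\pm[W_m,2W_m]\times[0,m]$, implies $\zeta_m^A\ne\varnothing$. By the Harris inequality it has probability at most $C\theta_m(A)$. Now use~\eqref{eq_wall}.

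(c) If $\zeta^A_m\ne\varnothing$ and the ladder with window $I_m$ occurs, then $\zeta^A_n\supseteq\zeta_n^{I_m\times\{2m\}}$. The Harris inequality gives the lower bound. By (b), the expected number of $m$-blocks met by $\zeta^A_{2m}$ is at most $C\theta_m(A)$. Subadditivity of $\varphi$ gives the upper bound. The last claim follows from Lemma~\ref{lem_glue}(a).
\end{proof}

\section{Lemmas on cut points}\label{sec_cut}

A vertex $z$ is a \emph{cut point} for $X\con Z$ if this connection occurs and every open path realising it visits $z$. The lower endpoint of an open pivotal edge is a cut point. Conversely, at a cut point outside $Z$, closing one of the two outgoing edges makes the other pivotal. Thus the probability of being a cut point is comparable to the sum of the probabilities that the outgoing edges are pivotal.

\begin{definition}[Cut events]
For scales $m<n$, let $\partial\Lambda_n$ be the boundary of the rectangle $\Lambda_n$.
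\begin{itemize}
\item $\mathcal C_n$ is the event that, for some $v,v'\in\partial\Lambda_n$, the origin is a cut point for the connection $v\con v'$ inside $\Lambda_n$.
\item $\mathcal C_{m,n}$ is the event that, for some $v,v'\in\partial\Lambda_n$, we have $v\con\Lambda_m$ and $\Lambda_m\con v'$ inside $\Lambda_n$, while no open path in $\Lambda_n\setminus\Lambda_m$ leads from $v$ to $v'$.
\end{itemize}
Their probabilities under a given profile are $\pi(n)$ and $\pi(m,n)$, and $\pi(n,n):=1$. We write $\pi_c(n)$ for the value at $p_c$ and $\bar\pi(n)$ for the supremum over all profiles.
\end{definition}

Note that $\mathcal C_n\subseteq\mathcal C_m\cap\mathcal C_{m,n}$. The event $\mathcal C_{m,n}$ increases with $m$ and does not depend on the edges inside $\Lambda_m$. If $z$ is a cut point for $X\con Z$ and $z+\Lambda_m$ is disjoint from $X\cup Z$, then the translate of $\mathcal C_m$ by $z$ occurs.

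\begin{lemma}[Regularity criterion]\label{lem_reg}
There are an even integer $u$, constants $c_0,m_0,\eta>0$ and a power $K_1$ of $K_0$ with the following properties. The measure $\PP_{p_c}$ satisfies~\eqref{eq_BC} with $W=W_m$ and constant $2c_0$ at every scale $m$. If $n\ge K_1m_0$ is a scale and
\[
\eps\,n\,W_n\,\bar\pi(n/K_1)\le\eta,
\]
then both $\PP_{p_c\pm\eps}$ satisfy~\eqref{eq_BC} with height $n$, width $W_n$ and constant $c_0$.
\end{lemma}

We fix these constants. By continuity, any given scale is regular once $\eps$ is small enough.

We also need a cut event with a tidier geometry. Call $x$ an \emph{$m$-passage} if an open path from level $-m$ to level $m$ visits $(x,0)$.

\begin{definition}[Clean cut]
Let $\mathcal S_m$ be the event that
\begin{itemize}
\item[$\mathrm{(S1)}$] an open path in $I_m\times[-2m,2m]$ runs from the bottom to the top through the origin;
\item[$\mathrm{(S2)}$] no $x$ with $0<|x|\le2W_m$ is an $m$-passage.
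\end{itemize}
\end{definition}

Clearly $\mathcal S_m\subseteq\mathcal C_m$.

\begin{lemma}[Separation]\label{lem_sep}
For every profile and all regular scales $m\le n$,
\[
\PP(\mathcal S_n)\asymp\pi(n),\qquad\pi(m)\le C(n/m)^C\pi(n),\qquad\pi(m)\,\pi(m,n)\le C\pi(n).
\]
\end{lemma}

Both lemmas are proved in Section~\ref{sec_proofs}, using only Section~\ref{sec_prelim}.

\section{Incipient infinite cluster}\label{sec_iic}

In this section $\PP=\PP_p$ with $|p-p_c|\le\eps$. We first describe one patch, and then sew patches of increasing size.

\subsection{Patchwork elements}

Fix a scale $m$ and write $W=W_m$. The patch occupies the levels $[0,T]$, where $T:=Km$ and $K$ is a large power of $K_0$. Let $J:=[-5W,5W]\times\{2m\}$.

\begin{definition}[Trail and depth]
The \emph{trail} $\Gamma$ is the rightmost open path from level $0$ to level $T$ among those that stay in $[2W,3W]$ until level $2m$. The \emph{depth} $D$ is the supremum of the levels that are reached from $J$ by two vertex-disjoint open paths.
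\end{definition}

Let $\mathcal G$ be the event that $\Gamma$ exists, that $\pm[4W,5W]\times[0,2m]$ are walls, and that $D<T$. On $\mathcal G$, every open path from $J$ to level $T$ meets the trail. The trail therefore generates the whole set $\zeta^J_T$.

\begin{proposition}[Renewal in one patch]\label{prop_patch}
There are $K$ and $c>0$ such that the following holds when $T$ is regular. For every integer $n\ge T$ and both choices of $\varphi$, there is a probability measure $\mu$ on finite nonempty sets such that, for all nonempty $A\subseteq I_m$ and all $S$,
\[
\frac{\EE[\varphi(\zeta^A_n)\,;\,\zeta^A_T=S]}{\EE\varphi(\zeta^A_n)}\ge c\,\mu(S).
\]
\end{proposition}

\begin{proof}
Call an edge \emph{fresh} if it lies in $[-4W,4W]\times[0,2m]$ and to the left of $\Gamma$. Condition on $\Gamma$ and on all edges that are not fresh. This determines $\mathcal G$ and the process $(\zeta^J_t)_{t\ge2m}$. By Lemma~\ref{lem_trail}, the fresh edges keep their product law.

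By Lemma~\ref{lem_ladder}(a) with $h=3W$, an unconditioned configuration connects $A$ to $\{x\ge3W\}$ inside this box with probability at least $c\theta_m(A)$. Such a path must meet $\Gamma$, and until it does it uses only fresh edges. So $A$ joins $\Gamma$ by level $2m$ with conditional probability at least $c\theta_m(A)$.

If this happens on $\mathcal G$, the walls give $\zeta^A_T\subseteq\zeta^J_T$, and $D<T$ gives the reverse inclusion. Hence
\begin{equation}\label{eq_minor}
\EE[\varphi(\zeta^A_n);\zeta^A_T=S]\ge c\,\theta_m(A)\,\EE[\varphi(\zeta^J_n);\,\mathcal G,\ \zeta^J_T=S].
\end{equation}
Take $\mu(S)$ proportional to the last expectation. By~\eqref{eq_minor} and Lemma~\ref{lem_arm}(c), it remains to prove
\begin{equation}\label{eq_mass}
\EE[\varphi(\zeta^J_n);\mathcal G]\ge cf(m,n).
\end{equation}

Let $\Sigma\subseteq\zeta_n^J$ be the set reached at level $n$ by open paths that start at level $0$ and stay in $[2W,3W]$ until level $2m$. If $\Sigma\ne\varnothing$, then $\Gamma$ exists. A vertical crossing of $[2W,3W]\times[0,3m]$ and a ladder with $h=3W$ on the levels $[2m,5m]$ give
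\[
\EE\varphi(\Sigma)\ge c\,\EE\varphi\big(\zeta_n^{I_m\times\{4m\}}\big)\ge cf(m,n).
\]
The second inequality holds because, by~\eqref{eq_wall}, $I_m\times\{2m\}$ reaches a bounded expected number of blocks at level $4m$. The two walls are independent of $\Sigma$. Therefore
\[
\EE[\varphi(\zeta^J_n);\mathcal G]\ge cf(m,n)-\EE[\varphi(\zeta^J_n);D\ge T],
\]
with $c$ independent of $K$.

Suppose that $D\ge T$, with disjoint paths $\gamma_1,\gamma_2$ from $J$ to level $T$. Let $\gamma$ be an open path from $J$ to a vertex $z$ at level $n$. If $\gamma$ meets $\gamma_1\cup\gamma_2$, replace its part before the last meeting by the corresponding $\gamma_i$. This shows that $\{J\con z\}$ and $\{\zeta^J_T\ne\varnothing\}$ occur disjointly. Apply the BKR inequality, to the connection to level $n$ or to each $z$ separately, according to $\varphi$. By Lemma~\ref{lem_arm}(a),
\[
\EE[\varphi(\zeta^J_n);D\ge T]\le\PP(\zeta^J_T\ne\varnothing)\,\EE\varphi(\zeta^J_n)\le CK^{-c}f(m,n).
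\]
For large $K$ this proves~\eqref{eq_mass}.
\end{proof}

\subsection{Sewing the patches: proof of Theorem~\ref{thm_iic}}

Let $E$ depend only on edges below an even level $t_0>0$. Given $t_k$, choose a scale $s_k$, large enough for Proposition~\ref{prop_patch}, with $W_{s_k}\ge t_k$. Set $t_{k+1}:=t_k+Ks_k$. Then $\zeta_{t_k}\subseteq I_{s_k}$ deterministically.

Fix $j$, and take $p$ so close to $p_c$ that $Ks_0,\dots,Ks_j$ are regular. Let $n,n'\ge t_{j+1}$, and let $\varphi,\varphi'$ each be one of our two set functions. For $k\le j$ and nonempty $A\subseteq[-t_k,t_k]$, put
\[
\rho_k(A):=\frac{\EE\varphi(\zeta^A_{n-t_k})}{\EE\varphi'(\zeta^A_{n'-t_k})}.
\]
Lemma~\ref{lem_arm}(c) gives $\max\rho_j\le C\min\rho_j$. By the Markov property, $\rho_k(A)$ is the average of $\rho_{k+1}$ under the law in Proposition~\ref{prop_patch}, taken with $\varphi'$ and $n'-t_k$. These laws have a common part of mass $c$. Hence $\min\rho_k\ge\min\rho_{k+1}$ and
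\[
\max\rho_k-\min\rho_k\le(1-c)(\max\rho_{k+1}-\min\rho_{k+1}).
\]
It follows that $\max\rho_0/\min\rho_0\le1+C(1-c)^j$. Conditioning on the edges below level $t_0$, we obtain
\[
\left|\frac{\EE_p[\varphi(\zeta_n);E]}{\EE_p\varphi(\zeta_n)}-\frac{\EE_p[\varphi'(\zeta_{n'});E]}{\EE_p\varphi'(\zeta_{n'})}\right|\le C(1-c)^j.
\]

For fixed $\varphi'$ and $n'=t_{j+1}$, the second ratio is continuous in $p$. Since $j$ is arbitrary, both limits in~\eqref{eq_iic} exist and agree. They define a measure $\PP_\infty$ by Kolmogorov's extension theorem, and $\PP_\infty(\tau>t)=1$ for every $t$.

Letting $n\to\infty$ before $p\downarrow p_c$ gives the first limit in~\eqref{eq_iic2}. The last expression in~\eqref{eq_iic2} is an average of the last expression in~\eqref{eq_iic} over $n$, with weights $\EE_p|\zeta_n|/\chi(p)$. A union bound in~\eqref{eq_BC} gives $\theta_n(p_c)\ge c/w_n\ge c/n$, so $\chi(p)\to\infty$ as $p\uparrow p_c$. The weight of any bounded range of $n$ thus tends to zero, which completes the proof.\qed

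\section{Scaling relations}\label{sec_scal}

\subsection{A patchwork of columns}

In this subsection $\PP=\PP_p$ with $|p-p_c|\le\eps$, the scale $m$ is regular, and $W=W_m$. The point of the next result is that the time $t$ may be far beyond the regular scales.

\begin{proposition}[Lasting gain of the edge]\label{prop_gain}
Let $A\subseteq I_m$ and $B:=(-\infty,-4W]$. For every $t\ge3m$,
\[
\EE\big[r_t^{A\cup B}-r_t^B\big]\ge c\,W\,\theta_m(A).
\]
\end{proposition}

\begin{proof}
For an infinite set $X$ bounded above, let $\Psi(X):=\EE r^X_{t-3m}$. Then $\Psi(X+W)=\Psi(X)+W$. The gain from adding a set $Y$ to $X$ is
\[
\Delta(X,Y):=\EE\big[r^{X\cup Y}_{t-3m}-r^X_{t-3m}\big]=\EE\big(r^Y_{t-3m}-r^X_{t-3m}\big)^+.
\]
It is increasing in $Y$ and decreasing in $X$. By the Markov property, we must bound $\EE\Delta(\zeta^B_{3m},\zeta^A_{3m})$ from below.

\emph{Step 1: a periodic row of trails.} Consider the columns $[(j-3)W,(j-2)W]\times[0,3m]$, $j\in\ZZ$, which share no edges. Under $\PP^*$, let the columns be independent, each conditioned to have a vertical crossing. Let $\Gamma_j$ be the leftmost crossing of column $j$, let $y_j$ be its endpoint, and put $X_j:=\zeta^{\ZZ}_{3m}\cap(-\infty,y_j]$.

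The variable $\Psi(X_0)$ is integrable, because $X_0$ contains $y_j$ for all $j\le0$. Also $X_1$ has the law of $X_0+W$. So $\EE^*[\Psi(X_1)-\Psi(X_0)]=W$.

Let $Y$ be the set of $y>y_0$ such that $(y,3m)$ is reached from level $0$ inside $[-3W,-W]\times[0,3m]$. Rerouting paths along $\Gamma_0$ and $\Gamma_1$ shows that $X_1\subseteq X_0\cup Y$. Thus
\begin{equation}\label{eq_star}
\EE^*\Delta(X_0,Y)\ge W.
\end{equation}
Rerouting also shows that, given $\Gamma_0$, the set $X_0$ depends only on the edges to its left, while $Y$ is an increasing function of the edges to its right. In particular, columns $j\ge2$ play no role in~\eqref{eq_star}.

\emph{Step 2: comparison with $\PP$.} We build two configurations $\omega\le\omega^*$. On $\{x\le-3W\}$, let $\omega^*$ have law $\PP^*$, and let $\omega$ have law $\PP$ conditioned on $[-4W,-3W]\times[0,3m]$ being a wall. The Harris inequality allows us to order them. On $\{x\ge-3W\}$, let both equal an independent sample of $\PP$.

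Define $\Gamma_0,X_0,Y$ from $\omega^*$, on the event that column $0$ is crossed vertically. Columns $0$ and $1$ are both crossed with probability at least $c_0^2$, so~\eqref{eq_star} gives
\begin{equation}\label{eq_star2}
\EE[\Delta(X_0,Y);\ \Gamma_0\text{ exists}]\ge c_0^2W.
\end{equation}
Because of the wall, $\zeta^B_{3m}(\omega)\subseteq X_0$.

\emph{Step 3: resampling to the right of $\Gamma_0$.} Let $\mathcal K$ be the event that edges to the right of $\Gamma_0$ provide both of the following:
\begin{itemize}
\item an open path from $A$ to $\Gamma_0$ within the levels $[0,2m]$;
\item an open path from $\Gamma_0$ to $\{x=-W\}$ within the levels $[2m,3m]$.
\end{itemize}
Condition on $\Gamma_0$ and everything to its left. By Lemma~\ref{lem_trail}, we may take the edges to its right from an unconditioned configuration. If that configuration connects $A$ to $\{x=-3W\}$ by level $2m$ and crosses $[-3W,-W]\times[2m,3m]$ from left to right, then $\mathcal K$ holds. By Lemma~\ref{lem_ladder}, $\mathcal K$ has conditional probability at least $c\theta_m(A)$. Both $\mathcal K$ and $\Delta(X_0,Y)$ are increasing in these edges, so the Harris inequality and~\eqref{eq_star2} give
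\[
\EE[\Delta(X_0,Y);\ \Gamma_0\text{ exists},\ \mathcal K]\ge cW\theta_m(A).
\]

Each point of $Y$ ends an open path from level $0$ that lies weakly between $\Gamma_0$ and $\{x=-W\}$. The second path in $\mathcal K$ meets it. So on $\mathcal K$ we have $Y\subseteq\zeta^A_{3m}(\omega)$, and hence $\Delta(\zeta^B_{3m}(\omega),\zeta^A_{3m}(\omega))\ge\Delta(X_0,Y)$. Removing the conditioning on the wall costs a constant factor.
\end{proof}

For $s,t\ge1$, define
\[
g_p(s,t):=\sum_{a,b}\PP_p\big(\text{the origin is a cut point for }(-\infty,a]\times\{-s\}\con[b,\infty)\times\{t\}\big),
\]
where $(a,-s)$ and $(b,t)$ range over vertices. Apply Russo's formula to the events $\{r_n\ge b\}$, sum over $b$, and use translation invariance. For $p<p'$ near $p_c$, this gives
\begin{equation}\label{eq_russo}
\EE_{p'}r_n-\EE_pr_n\ge c\int_p^{p'}\sum_{s=1}^{n-1}g_q(s,n-s)\,\mathrm dq.
\end{equation}

\begin{lemma}\label{lem_g}
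We have $g_p(s,t)\ge cW^2\pi(m)$ for all $s,t\ge4m$, and $g_p(4m,4m)\le CW^2\pi(m)$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the event that the intervals $\pm[2W,5W]$ are blocked and the boxes $\pm[4W,5W]\times[-m,m]$ are walls. It is a decreasing event of the edges in $\{|x|\ge W\}$, and $\mathcal S_m$ is also decreasing in those edges. So $\PP(\mathcal S_m\cap\mathcal D)\ge c\pi(m)$ by Lemma~\ref{lem_sep}. On $\mathrm{(S2)}\cap\mathcal D$, every open path from $(-\infty,4W)\times\{-m\}$ to $(-4W,\infty)\times\{m\}$ visits the origin.

Let $A^\pm$ be the sets of vertices at levels $\pm m$ that are joined to the origin inside $\Lambda_m$. On $\mathrm{(S2)}\cap\mathcal D$, the origin is a cut point for the pair $(a,b)$ provided that:
\begin{itemize}
\item $[b,\infty)\times\{t\}$ is reached from $A^+$, but not from $(-\infty,-4W]\times\{m\}$;
\item $(-\infty,a]\times\{-s\}$ reaches $A^-$, but not $[4W,\infty)\times\{-m\}$.
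\end{itemize}
Given the edges between levels $-m$ and $m$, these two conditions are independent. By Proposition~\ref{prop_gain}, the probabilities of the first sum over $b$ to at least $cW\theta_m(A^+)$. The same holds for the second after a half-turn of the plane, with $\theta_m(A^-)$ referring to backward paths. Hence
\[
g_p(s,t)\ge cW^2\,\EE[\theta_m(A^+)\theta_m(A^-);\mathrm{(S2)}\cap\mathcal D]\ge cW^2\,\PP(\mathcal S_m\cap\mathcal D).
\]

For the upper bound, consider the columns $\pm[jW,(j+1)W]\times[-4m,4m]$, $j\ge1$. Let $U$ be the least integer such that, on each side of the origin and within distance $UW$, one column is a wall and a column further out is crossed vertically. Then $U$ has a geometric tail and is independent of $\mathcal C_m$.

Suppose that the origin is a cut point for $(a,b)$. The path through it stays between the outer sides of the two walls, which bounds $a$ from below and $b$ from above. If $a\ge UW$ or $b\le-UW$, one of the two vertical crossings would also realise the connection. So $|a|,|b|\le UW$, and $g_p(4m,4m)\le CW^2\pi(m)\EE U^2$.
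\end{proof}

Put $N(m):=mW_m\pi_c(m)$. At $p_c$, Lemma~\ref{lem_g} gives $W_m^2\pi_c(m)\le Cg_{p_c}(4n,4n)\le CW_n^2\pi_c(n)$ for scales $m\le n$. With Lemmas~\ref{lem_width} and~\ref{lem_sep}, we obtain
\begin{equation}\label{eq_N}
N(m)\le C(m/n)^\kappa N(n),\qquad N(K_0m)\asymp N(m).
\end{equation}

\subsection{Stability below the characteristic length}

\begin{definition}[Characteristic length]
For a small constant $\eta_1>0$, let $L=L(\eps)$ be the largest scale such that $\eps N(m)\le\eta_1$ for all scales $m\le L$.
\end{definition}

By~\eqref{eq_N}, $L$ is well defined for small $\eps$, it tends to infinity as $\eps\to0$, and
\begin{equation}\label{eq_L}
\eps N(L)\asymp1.
\end{equation}
The same length is used on both sides of $p_c$.

\begin{proposition}\label{prop_stab}
If $\eta_1$ is small enough, then $L$ is regular. Moreover, for all scales $n\le L$, we have $\pi(n)\asymp\pi_c(n)$ for every profile, and $\theta_n(p_c\pm\eps)\asymp\theta_n(p_c)$.
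\end{proposition}

\begin{proof}
\emph{Cut points.} We show by induction on $n\le L$ that $n$ is regular and that $C_*^{-1}\le\pi(n)/\pi_c(n)\le C_*$ for every profile. The constant $C_*\ge2$ is chosen first and $\eta_1$ second; the other constants depend on neither. A small $\eta_1$ forces $\eps$ to be small, so any fixed number of initial scales is covered by continuity.

Assume the claim below $n$. Then $\eps nW_n\bar\pi(n/K_1)\le CC_*\eta_1$, so $n$ is regular by Lemma~\ref{lem_reg}.

Given a profile, put $n':=n/K_0^2$. Interpolate linearly from $p_c$ to the profile on the edges of $\Lambda_{n'}$, keeping $p_c$ elsewhere. Consider an edge $e$ whose lower endpoint $z$ lies in $\Lambda_m\setminus\Lambda_{m/K_0}$, with $m\le n'$, and let $m':=m/K_0^2$. The boxes $\Lambda_{m'}$ and $z+\Lambda_{m'}$ are disjoint and lie in $\Lambda_{K_0m}$.

If $e$ is open and pivotal for $\mathcal C_n$, then $\mathcal C_{m'}$ and $\mathcal C_{K_0m,n}$ occur. Furthermore, for some $v,v'\in\partial\Lambda_n$, the vertex $z$ is a cut point for $v\con v'$, either in $\Lambda_n$ or in $\Lambda_n$ with the origin removed. So the translate of $\mathcal C_{m'}$ by $z$ occurs too. These three events are independent. By Lemma~\ref{lem_sep}, the probability that $e$ is pivotal is at most $C\bar\pi(m')\pi(n)$. For the boundedly many edges in the smallest boxes, it is at most $C\pi(n)$.

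By Russo's formula and~\eqref{eq_N}, the change in $\log\pi(n)$ along the interpolation is at most
\[
CC_*\,\eps\sum_{\text{scales }m\le n}N(m)\le CC_*\eta_1\le1.
\]
The final measure and the given profile have the same $\pi(n')$, and both satisfy $\pi(n)\asymp\pi(n')$. So $\pi(n)\asymp\pi_c(n)$ with constants independent of $C_*$, and the induction closes.

\emph{Survival.} Let $n\le L$. We now move the parameter from $p_c$ to $p_c\pm\eps$ on all edges below level $n/K_0$, so that the profiles are layered. Let $e$ start at $z=(x,t)$, with $m/K_0<t\le m\le n/K_0$, and again put $m':=m/K_0^2$.

If $e$ is open and pivotal for $\{\tau>n\}$, then the translate of $\mathcal C_{m'}$ by $z$ occurs. Outside $z+\Lambda_{m'}$ there are also disjoint open paths from the origin to this box and from this box to level $n$. By Lemma~\ref{lem_arm}(b),(c) and~\eqref{eq_wall}, these connections have probabilities at most $Ce^{-c|x|/W_m}\theta_m$ and $Cf(m,n)$, where $\varphi$ is the indicator.

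By the BKR inequality and Lemma~\ref{lem_arm}(c), the pivotal probabilities of these edges sum to at most $CN(m)\theta_n$. The lowest levels contribute at most $C\theta_n$. Hence $\log\theta_n$ changes by at most $C\eps N(n)\le C$. Since $\theta_n\asymp\theta_{n/K_0}$ for every layered profile, the claim follows.
\end{proof}

\subsection{Proof of Theorems~\ref{thm_stab} and~\ref{thm_scal}}

We will prove that
\begin{equation}\label{eq_all}
\begin{gathered}
\xi_\parallel(p_c\pm\eps)\asymp L,\qquad\xi_\perp(p_c-\eps)\asymp W_L,\qquad\alpha(p_c+\eps)\asymp W_L/L,\\
\theta(p_c+\eps)\asymp\theta_L(p_c),\qquad\chi(p_c-\eps)\asymp L\,W_L\,\theta_L(p_c)^2.
\end{gathered}
\end{equation}
Both theorems follow from~\eqref{eq_all}, Proposition~\ref{prop_stab} and the last claim of Lemma~\ref{lem_arm}(c).

Combining~\eqref{eq_russo}, Lemma~\ref{lem_g}, Proposition~\ref{prop_stab} and~\eqref{eq_L}, we have
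\begin{equation}\label{eq_drift}
\min\big\{\EE_{p_c+\eps}r_n-\EE_{p_c}r_n,\ \EE_{p_c}r_n-\EE_{p_c-\eps}r_n\big\}\ge c\,n\,W_L/L\qquad\text{for all }n\ge16L.
\end{equation}
Below, $n:=KL$ for a large fixed power $K$ of $K_0$. Lemma~\ref{lem_width} gives $nW_L/L\ge cK^\kappa W_n$.

\medskip\noindent\emph{The subcritical side.} Let $p=p_c-\eps$. Since $\EE_{p_c}r_n\le CW_n$, inequality~\eqref{eq_drift} gives $\EE_pr_n\le-cK^\kappa W_n$ for large $K$. On the other hand, looking for the first vertically crossed column of width $2kW_n$ to the left of the origin gives $\EE_pr_n\ge-2kW_n/V(2kW_n,n)$. So $V(2kW_n,n)\le CkK^{-\kappa}$.

Estimate~\eqref{eq_wall} holds at every scale by comparison with $p_c$. Therefore $\theta_n(I_n)\le CkK^{-\kappa}+Ce^{-ck}$, which is as small as we wish if we choose $k$ and then $K$ large. The expected number of $n$-blocks met by $\zeta_n^{I_n}$ is at most $\sum_j\min\{\theta_n(I_n),Ce^{-c|j|}\}$. Fix $K$ so that this sum is at most $1/2$.

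Let $b_m(t)$ be the expected number of $m$-blocks met by $\zeta_t$. Lemma~\ref{lem_arm}(b) gives $b_L(L)\le C\theta_L$. Iterating the previous bound, we get
\begin{equation}\label{eq_decay}
\theta_t\le b_L(t)\le C\theta_Le^{-ct/L}\qquad\text{for }t\ge L.
\end{equation}
Lemmas~\ref{lem_glue}(a) and~\ref{lem_arm}(c) give $\theta_{kL}\ge c^k\theta_L$. Hence $\xi_\parallel(p)\asymp L$.

By a ladder and Lemma~\ref{lem_glue}(a),(d), the origin reaches $\{x=kW_L\}$ with probability at least $c^k\theta_L$. In the other direction, $\max_{t\le jL}r_t$ is dominated by a sum of $j$ independent copies of $\max_{t\le L}r_t$. By~\eqref{eq_wall} and~\eqref{eq_decay}, the same probability is thus at most $Ce^{-cj}+C^je^{-ck}$. Taking $j$ to be a small multiple of $k$ gives $\xi_\perp(p)\asymp W_L$.

For a scale $m\le L$ and $t\ge3m$, Lemma~\ref{lem_arm}(c) and time reversal give
\[
\EE|\zeta_t|\asymp\theta_m\sum_x\PP\big(I_m\times\{2m\}\con(x,t)\big)\asymp\theta_m\,W_m\,b_m(t-2m).
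\]
For $3m\le t\le3K_0m$, this is of order $W_m\theta_m^2$. Using~\eqref{eq_decay} for larger times, we find that $\chi(p)\asymp\sum_{m\le L}mW_m\theta_m^2$, where the sum is over scales.

By a union bound, $\theta_L(I_m)\ge cW_m/W_L$, so Lemma~\ref{lem_arm}(c) gives $\theta_L\ge c\theta_mW_m/W_L$. The term of index $m$ is therefore at most $C(m/L)^\kappa$ times the last term. So $\chi(p)\asymp LW_L\theta_L^2$, and we apply Proposition~\ref{prop_stab}.

\medskip\noindent\emph{The supercritical side.} Let $p=p_c+\eps$. Passing to the limit in~\eqref{eq_drift} gives $\alpha(p)\ge cW_L/L$. By~\eqref{eq_alpha} and~\eqref{eq_wall}, $\alpha(p)\le\EE_pr_L/L\le CW_L/L$.

In particular, $\EE_pr_n\ge n\alpha(p)\ge cK^\kappa W_n$. If $H(3kW_n,n)\le1/2$, independence of disjoint boxes gives $\EE_pr_n\le6kW_n$. So for any given $k$, we have $H(3kW_n,n)\ge1/2$ once $K$ is large. Put $a:=kW_n$ and $h:=\ell n$. Stacking boxes, and using Lemma~\ref{lem_glue}(a) at $p_c$, we get
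\[
H(3a,h)\ge1-2^{-\ell},\qquad V(a,3h)\ge1-(1-c^{3\ell})^k.
\]
Both are as close to $1$ as we wish, if we fix $\ell$, $k$ and $K$ in this order.

For $i+j$ even, call $(i,j)$ good if $[2ia,(2i+1)a]\times[2jh,(2j+3)h]$ is crossed vertically and, during $[(2j+2)h,(2j+3)h]$, there are horizontal crossings from $2ia$ to $(2i+3)a$ and from $(2i+1)a$ to $(2i-2)a$. An oriented path of good sites yields an open path through the corresponding columns.

The field of good sites has bounded range of dependence. By~\cite{LSS}, it dominates an independent field of density as close to $1$ as we wish. For such a field, the origin percolates with probability at least $1/2$. Also, the right edge started from a half-line is below $j/2$ at step $j$ with probability at most $Ce^{-cj}$; see~\cite[Sections 10--11]{D}. Consequently,
\[
\inf_t\theta_t(I_L)\ge c\qquad\text{and}\qquad\PP_p(r_t<0)\le Ce^{-ct/L}.
\]
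The first bound and Lemma~\ref{lem_arm}(c) give $\theta(p)\asymp\theta_L(p)\asymp\theta_L(p_c)$.

On $\{\tau=t\}$, the right edge from $(-\infty,0]$ is strictly to the left of the left edge from $[0,\infty)$ at level $t$~\cite[Section~3]{D}. So $\PP_p(\tau=t)\le2\PP_p(r_t<0)$, and $\xi_\parallel(p)\le CL$.

Conversely, by a ladder and Lemma~\ref{lem_glue}(a), the origin reaches level $kL$ inside $\{|x|\le2W_L\}$ with probability at least $c^k\theta_L$. Independently, with probability at least $c^k$, the boxes $\pm[2W_L,3W_L]\times[0,(k+1)L]$ are walls and $[-3W_L,3W_L]\times[kL,(k+1)L]$ is not crossed vertically. These events imply $kL<\tau<\infty$. Hence $\xi_\parallel(p)\ge cL$, and~\eqref{eq_all} is proved.\qed

\section{Proofs of Lemmas~\ref{lem_reg} and~\ref{lem_sep}}\label{sec_proofs}

\begin{proof}[Proof of Lemma~\ref{lem_reg}]
We use Section~\ref{sec_prelim} at $p_c$, with the widths $w_m$. It shows that, for any fixed $u$, the measure $\PP_{p_c}$ satisfies~\eqref{eq_BC} with $W=uw_m$ and some constant at all large scales. By monotonicity, we need only prove the two upper bounds at $p_c+\eps$ and the two lower bounds at $p_c-\eps$.

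Write $w=w_n$ and $W=uw$. For a rectangle $R$ of size $O(W)\times O(n)$, let $\PP^R$ have parameter $p_c\pm\eps$ in $R$ and $p_c$ elsewhere. Suppose that $R+\Lambda_{n/K_1}$ is disjoint from $X\cup Z$. Russo's formula and the hypothesis then give
\begin{equation}\label{eq_XZ}
|\PP^R(X\con Z)-\PP_{p_c}(X\con Z)|\le C\eta.
\end{equation}
We choose $u$, then an auxiliary constant $K_2$, then $K_1$ and finally $\eta$. In the four cases below, the disjointness holds once $K_1$ is large.

\emph{Upper bound for $H(W,3n)$.} Take $R=[0,W]\times[0,3n]$, $X=[0,w]\times\{-n\}$ and $Z=[W-w,W]\times\{4n\}$. A left-to-right crossing of $R$, with vertical crossings of the two end columns over $[-n,4n]$, connects $X$ to $Z$. So the Harris inequality, \eqref{eq_wall} and~\eqref{eq_XZ} give $cH(W,3n)\le Ce^{-cu}+C\eta$, with $c$ independent of $u$. Thus $H(W,3n)\le1/2$.

\emph{Upper bound for $V(3W,n)$.} Take $R=[0,3W]\times[0,n]$. Let $m=n/K_2$, where $K_2$ is a large power of $K_0$, and let $n'=n/K_0$. Let $q$ be the probability that a given interval of length $w_m$ in the bottom of $R$ is connected to the top inside $R$.

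Place a ladder of scale $m$ around this interval, on the levels $[-2m,m]$. Place a ladder of scale $n'$ with window $[0,3W]$ on the levels $[n-n',n+2n']$. Let $X$ be the base of the first ladder and $Z$ the level $n+2n'$. Lemmas~\ref{lem_ladder} and~\ref{lem_arm}(a), with~\eqref{eq_XZ}, give $c_uq\le CK_2^{-c}+C\eta$. So $q\le1/2$. Boundedly many such intervals cover the bottom of $R$, and the Harris inequality gives $V(3W,n)\le1-c$.

\emph{Lower bound for $H(3W,n)$.} Take $R=[0,3W]\times[0,n]$, $X=(-\infty,-w]\times\{0\}$ and $Z=[3W+w,\infty)\times\{n\}$. A ladder shows that $\PP_{p_c}(X\con Z)\ge c_u$. Every path from $X$ to $Z$ crosses $R$, so $H(3W,n)\ge c_u-C\eta$.

\emph{Lower bound for $V(W,3n)$.} Take $R=[0,W]\times[0,3n]$ and $X=[W/2,W/2+w]\times\{-n\}$, and let $Z$ be the level $4n$. Then $\PP_{p_c}(X\con Z)\ge c$. Paths from $X$ leave the strip $[0,W]$ by level $4n$ with probability at most $Ce^{-cu}$. Hence $V(W,3n)\ge c-Ce^{-cu}-C\eta$.
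\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_sep}]
Write $\hat\pi(m):=\PP(\mathcal S_m)\le\pi(m)$. On any bounded range of scales, $\hat\pi$ is bounded below. We may therefore assume that scales are as large as the ladders below require.

\emph{Step 1: extension.} Take scales $s\le m$ and numbers $h\le h'$, with $h\ge W_s$ and $h'\ge W_m$. Let $\mathcal E(s,m,h,h')$ be the event that:
\begin{itemize}
\item an open path through the origin runs from level $-2m$ to level $2m$ inside $\{|x|\le h'\}$, and stays in $\{|x|\le h\}$ during $[0,s]$;
\item no $x$ with $0<|x|\le2h$ is an $m$-passage.
\end{itemize}
We claim that if $M>m$ is a regular scale with $W_M\ge2h'$, then
\begin{equation}\label{eq_ext}
\hat\pi(M)\ge c_{M/s}\,\PP(\mathcal E(s,m,h,h')).
\end{equation}
To see this, add a ladder with window $[-h',h']$ on the levels $[m,4m]$, a vertical crossing of $[0,W_m]\times[3m,2M]$, and the time reversals of both. Also block the intervals $\pm[2h,2W_M]$ at scale $s$. Together with $\mathcal E$, these events imply $\mathcal S_M$.

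The added crossings are increasing events in $\{|t|\ge m\}$, and $\mathcal E$ is increasing in those edges. The blocking is a decreasing event in $\{|x|\ge h,\ 0\le t\le s\}$, and $\mathcal E$ is decreasing in those edges. Condition on all other edges, reverse the order in the second region, and apply the Harris inequality. This proves~\eqref{eq_ext}.

Since $\mathcal S_m=\mathcal E(m,m,W_m,W_m)$, we get $\hat\pi(K_0m)\ge c\hat\pi(m)$. Hence
\begin{equation}\label{eq_poly}
\hat\pi(m)\le(n/m)^C\hat\pi(n).
\end{equation}

\emph{Step 2: from cuts to clean cuts.} Let $K$ be a large power of $K_0$, and put $n_i:=n/K^i$. Let $\mathcal W$ be the event that the boxes
\[
\pm[W_n/4,W_n/2]\times[-2n_1,2n_1]\qquad\text{and}\qquad\pm[W_{n_2}/4,W_{n_2}/2]\times[0,n_3]
\]
are walls. It is independent of $\mathcal C_{n_3}$, and $\PP(\mathcal W^c)\le Ce^{-cK^\kappa}$ by~\eqref{eq_wall}.

Let $\mathcal B$ be the event that $I_{n_2}\times\{0\}$ is connected to level $n_1$ or from level $-n_1$. By Lemma~\ref{lem_arm}(a), $\PP(\mathcal B)\le1/2$ for large $K$. By the BKR inequality, $\mathcal C_n$ and $\mathcal B$ occur disjointly with probability at most $\pi(n)/2$.

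Suppose that $\mathcal C_n\cap\mathcal W$ occurs and that $\mathcal C_n$ and $\mathcal B$ do not occur disjointly. Take $v,v'$ as in the definition of $\mathcal C_n$, and an open path $\gamma$ from $v$ to $v'$ in $\Lambda_n$. The edges of $\gamma$ and the closed edges of $\Lambda_n$ certify $\mathcal C_n$.

Suppose that some $x$ with $0<|x|\le W_{n_2}$ were an $n_1$-passage. Then both halves of its path would meet $\gamma$, since otherwise $\mathcal B$ would occur disjointly from $\mathcal C_n$. This path stays in $\Lambda_n$ because of $\mathcal W$. We would obtain a connection from $v$ to $v'$ avoiding the origin, a contradiction. The walls also confine $\gamma$, so $\mathcal E(n_3,n_1,W_{n_2}/2,W_n/2)$ occurs. By~\eqref{eq_ext},
\[
\tfrac12\pi(n)\le C_K\hat\pi(n)+Ce^{-cK^\kappa}\pi(n_3).
\]
Using~\eqref{eq_poly} and fixing $K$ large, we get
\[
\frac{\pi(n)}{\hat\pi(n)}\le C_K+\frac12\,\frac{\pi(n_3)}{\hat\pi(n_3)}.
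\]
Iterating gives $\pi\asymp\hat\pi$. With~\eqref{eq_poly}, this proves the first two claims.

\emph{Step 3: gluing to an outer cut.} Take a new large power $K$ of $K_0$. Put $h:=W_{Km}$ and $M:=K_0Km$, and assume that $M\le n$. Let $\mathcal W$ now be the event that
\[
\pm[h/2,h]\times[-4m,4m]\qquad\text{and}\qquad\pm[2h,3h]\times[-4m,4m]
\]
are walls. It depends only on the edges of $\Lambda_M$, so
\begin{equation}\label{eq_outer}
\pi(m,n)\le\PP(\mathcal C_{m,n}\cap\mathcal W)+Ce^{-cK^\kappa}\pi(M,n).
\end{equation}

Let $Q:=[-2h,2h]\times[-4m,4m]$. On $\mathcal C_{m,n}\cap\mathcal W$, the following event $\mathcal O$ occurs. The boxes $\pm[2h,3h]\times[-4m,4m]$ are walls, and there are $v,v'\in\partial\Lambda_n$, respectively below level $-4m$ and above level $4m$, such that:
\begin{itemize}
\item $v\con[-h,h]\times\{-3m\}$ and $[-h,h]\times\{3m\}\con v'$ inside $\Lambda_n$;
\item no open path in $\Lambda_n\setminus Q$ leads from $v$ to $v'$.
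\end{itemize}

Intersect $\mathcal O$ with $\mathcal S_m$, with a ladder of window $[-h,h]$ on the levels $[m,4m]$ and its time reversal, and with the event that $\pm[2W_m,3h]$ are blocked at scale $m$. The ladders connect $v$ to $v'$ through the origin. Any open path from $v$ to $v'$ in $\Lambda_n$ meets $Q$, so the walls force it to cross level $0$ inside $[-3h,3h]$. By $\mathrm{(S2)}$ and the blocking, it does so at the origin. Hence $\mathcal C_n$ occurs.

All these events are increasing in the edges of $Q\cap\{|t|\ge m\}$, and decreasing in those of $\{|x|\ge W_m,\ |t|\le m\}$. Among the remaining edges, those in $\Lambda_m$ affect only $\mathcal S_m$, and the others affect only $\mathcal O$. Conditioning on the remaining edges and applying the Harris inequality as in Step~1 gives $\pi(n)\ge c_K\hat\pi(m)\PP(\mathcal O)$.

By~\eqref{eq_poly} and~\eqref{eq_outer}, for $K$ large,
\[
\hat\pi(m)\pi(m,n)\le C_K\pi(n)+\tfrac12\,\hat\pi(M)\pi(M,n).
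\]
If instead $M>n$, then $\hat\pi(m)\pi(m,n)\le C_K\pi(n)$ directly from~\eqref{eq_poly}. Iterating, and using $\hat\pi\asymp\pi$, proves the last claim.
\end{proof}

\begin{thebibliography}{99}
\bibitem{D} R.~Durrett. Oriented percolation in two dimensions. \emph{Ann. Probab.} 12 (1984).
\bibitem{BG} C.~Bezuidenhout and G.~Grimmett. The critical contact process dies out. \emph{Ann. Probab.} 18 (1990).
\bibitem{K86} H.~Kesten. The incipient infinite cluster in two-dimensional percolation. \emph{Probab. Theory Related Fields} 73 (1986).
\bibitem{K87} H.~Kesten. Scaling relations for 2D-percolation. \emph{Comm. Math. Phys.} 109 (1987).
\bibitem{GT} P.~Grassberger and A.~de la Torre. Reggeon field theory (Schl\"ogl's first model) on a lattice: Monte Carlo calculations of critical behaviour. \emph{Ann. Physics} 122 (1979).
\bibitem{DT} R.~Durrett and N.~I.~Tanaka. Scaling inequalities for oriented percolation. \emph{J. Stat. Phys.} 55 (1989).
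\bibitem{HHS} R.~van der Hofstad, F.~den Hollander and G.~Slade. Construction of the incipient infinite cluster for spread-out oriented percolation above $4+1$ dimensions. \emph{Comm. Math. Phys.} 231 (2002).
\bibitem{DST} R.~Durrett, R.~H.~Schonmann and N.~I.~Tanaka. Correlation lengths for oriented percolation. \emph{J. Stat. Phys.} 55 (1989).
\bibitem{DTT} H.~Duminil-Copin, V.~Tassion and A.~Teixeira. The box-crossing property for critical two-dimensional oriented percolation. \emph{Probab. Theory Related Fields} 171 (2018).
\bibitem{S} A.~Sakai. Hyperscaling for oriented percolation in $1+1$ space-time dimensions. \emph{J. Stat. Phys.} 171 (2018).
\bibitem{AV} I.~Alvarenga and D.~Valesin. Interface for variants of the contact process. arXiv:2602.23149 (2026).
\bibitem{HS} F.~den Hollander and R.~S.~dos Santos. Scaling of a random walk on a supercritical contact process. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 50 (2014).
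\bibitem{Ku} T.~Kuczek. The central limit theorem for the right edge of supercritical oriented percolation. \emph{Ann. Probab.} 17 (1989).
\bibitem{BS} D.~Basu and A.~Sapozhnikov. Kesten's incipient infinite cluster and quasi-multiplicativity of crossing probabilities. \emph{Electron. Commun. Probab.} 22 (2017).
\bibitem{N} P.~Nolin. Near-critical percolation in two dimensions. \emph{Electron. J. Probab.} 13 (2008).
\bibitem{R} D.~Reimer. Proof of the van den Berg--Kesten conjecture. \emph{Combin. Probab. Comput.} 9 (2000).
\bibitem{LSS} T.~M.~Liggett, R.~H.~Schonmann and A.~M.~Stacey. Domination by product measures. \emph{Ann. Probab.} 25 (1997).
\end{thebibliography}

\end{document}
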